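\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{problem}{Problem}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\EXPSPACE}{\textnormal{\textsc{Expspace}}}
\newcommand{\PSPACE}{\textnormal{\textsc{Pspace}}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\rep}{\mathsf{repeat}}
\newcommand{\mov}{\mathsf{move}}
\newcommand{\rel}{\mathsf{reload}}

\title{Verification of Persistent Petri Nets in Exponential Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

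\begin{document}
\maketitle

\begin{abstract}
A Petri net is persistent if no transition ever disables another one. Persistence, and reachability in persistent nets, have been known to be decidable since 1980, but their complexity was only located between \PSPACE{} and Ackermannian time. We prove that both problems are \EXPSPACE-complete. So are weak persistence, and inclusion and equality of the reachability sets of persistent or weakly persistent nets. The upper bounds come from a flattening theorem: every run of such a net can be permuted into a prefix, a sequence of infinitely iterable loops and a suffix, where the prefix, the suffix and each loop have at most doubly exponential length. For the lower bounds we construct a zero test that needs no guessing, and use it to make Lipton's simulation persistent.
\end{abstract}

\section{Introduction}

\subsection*{Persistent Petri nets}
In a persistent net, an enabled transition stays enabled until it fires. The notion goes back to Karp and Miller's work on determinate parallel computation~\cite{KM69}, and Keller~\cite{Kel75} showed that it implies a strong form of confluence. Marked graphs, synchronous dataflow graphs and conflict-free nets are persistent because of their structure. In general, persistence is a property of the reachable markings, and it puts no restriction on the graph of the net.

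Landweber and Robertson~\cite{LR78} proved that persistent nets have semilinear reachability sets. Grabowski~\cite{Gra80}, Mayr~\cite{May81} and M\"uller~\cite{Mul80} made this effective. It follows from their work that persistence is decidable, as are reachability and equality of reachability sets for persistent nets. Yamasaki~\cite{Yam81} extended these results to the larger class of weakly persistent nets. For arbitrary nets, equality of reachability sets is undecidable~\cite{Hac76}, and it is not primitive recursive even when both sets are finite~\cite{MM81}.

\subsection*{Flat machines}
A machine is flat if its control graph has no nested loops, so that a run is described by a path and by the number of iterations of each loop. Finkel and Praveen~\cite{FP20} used this to obtain tight complexity bounds for flat FIFO machines. They characterize the loops that can be iterated forever, and show that such a loop acts on a channel as on a counter. They also separate the contents of a channel into counters and a finite part that records the order of events.

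We also use flatness and infinitely iterable loops, for persistent nets. Here no flat structure is given, and it has to be extracted from the runs. Leroux and Sutre~\cite{LS05} proved that persistent nets can be flattened, without a bound on the size of the result. Such a bound is what we need.

\subsection*{Complexity of persistent nets}
The algorithms of the early 1980s come with no complexity bounds. The survey~\cite{EN94} records that persistence was not known to be primitive recursive. The best bounds that we know of are the following. Persistence is \PSPACE-complete for 1-safe nets~\cite{CEP95}. Reachability in persistent nets is \PSPACE-hard, since they simulate deterministic linear bounded automata. Both problems reduce to reachability in general nets, which is Ackermann-complete~\cite{LS19,CO21,Ler21}. Lipton's \EXPSPACE{} lower bound~\cite{Lip76} does not apply, because his nets guess the outcome of each zero test and so are not persistent.

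Tight bounds are known for more restricted classes. For conflict-free nets, reachability is NP-complete and equality is $\Pi_2^p$-complete~\cite{HR88}, and the same holds for the related normal and sinkless nets~\cite{HRY93}. Liveness of weighted rings was studied recently in~\cite{BDJO26}.

\subsection*{Contributions}
We close the gap for the whole class. Deciding whether a net is persistent, or weakly persistent, is \EXPSPACE-complete. For nets of either kind, reachability, coverability, deadlock, boundedness, and inclusion and equality of reachability sets are \EXPSPACE-complete (Theorem~\ref{thm:main}). We also show that their reachability sets are unions of linear sets of doubly exponential norm.

Section~\ref{sec:flat} proves the flattening theorem. It uses Rackoff's bound~\cite{Rac78}, a ladder of thresholds in the style of Leroux's work on mutual reachability~\cite{Ler13}, and the Steinitz lemma. Section~\ref{sec:upper} derives the upper bounds. Section~\ref{sec:lower} proves the lower bounds. The nested loops used there are Lipton's, as presented in~\cite{Esp98}; the new part is the zero test.

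\section{Preliminaries}

For $v\in\Int^I$, let $|v|$ be the sum and $\|v\|$ the maximum of the absolute values of its entries. Vectors are compared componentwise, and $e_i$ is the $i$th unit vector. Two vectors of $\Nat^I$ \emph{agree up to} $\Theta$ if, in each coordinate, they are equal or both at least $\Theta$. For a finite set $\Pi$ of vectors, $\Pi^\oplus$ is the set of finite sums of elements of $\Pi$. A set $b+\Pi^\oplus$ is \emph{linear}, with base $b$ and periods $\Pi$.

\subsection*{Petri nets}

\begin{defi}[Petri nets]
A net is a tuple $N=(P,T,\pre,\post,M_0)$. Here $P$ and $T$ are disjoint non-empty finite sets of places and transitions, $\pre,\post:T\to\Nat^P$ give the weights, and $M_0\in\Nat^P$ is the initial marking.
\end{defi}

A transition $t$ is \emph{enabled} at a marking $M\in\Nat^P$ if $M\ge\pre(t)$. Firing it leads to $M+\Delta(t)$, where $\Delta(t)=\post(t)-\pre(t)$ is its \emph{effect}. We write $\Psi(\sigma)\in\Nat^T$ for the Parikh vector of $\sigma\in T^*$, and extend $\Delta$ additively to sequences and to vectors. A vector is \emph{fireable} at $M$ if some sequence with that Parikh vector is. Let $F\subseteq\Nat^T$ be the set of vectors fireable at $M_0$. For $x\in F$ put $M_x=M_0+\Delta(x)$. The \emph{reachability set} is $\Reach(N)=\{M_x\mid x\in F\}$.

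Numbers are written in binary. Throughout, $n\ge|P|+|T|$, and $W\ge2$ bounds all weights and all entries of $M_0$. Enabling is checked place by place, and a place that holds $W|\sigma|$ tokens cannot block $\sigma$. So a sequence $\sigma$ fireable at $M$ is also fireable at every $M'\ge M$, and at every $M'$ that agrees with $M$ up to $W|\sigma|$. In particular, a \emph{loop}, by which we mean a sequence $\tau$ with $\Delta(\tau)\ge0$, is infinitely iterable as soon as it is fireable once.

\subsection*{Persistence}

\begin{defi}
A marking is \emph{conflicting} if it enables two distinct transitions $t,u$ such that $tu$ is not fireable. A net is \emph{persistent} if no reachable marking is conflicting.

A vector $x\in F$ is \emph{tame} if, for all $y,z\in F$ with $y\le z\le x$, the vector $z-y$ is fireable at $M_y$. A net is \emph{weakly persistent} if every $x\in F$ is tame.
\end{defi}

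\begin{exa}\label{ex:doubling}
Take places $p,q$, one initial token in $p$, and transitions $t:p\to2q$ and $u:q\to p$. Each place has one consumer, so the net is persistent. The run $t\,u^2\,t^2\,u^4\,t^4\cdots$ fills and empties both places again and again. However, the loops $tu$ and $tuu$ are fireable initially, and every firing sequence is a permutation of a firing sequence in $(tu)^*(tuu)^*(\epsilon+t)$.
\end{exa}

\begin{problem}[Persistence, weak persistence]
\emph{Given:} A net $N$. \emph{Question:} Is $N$ persistent (resp.\ weakly persistent)?
\end{problem}

\begin{problem}[Reachability, coverability]
\emph{Given:} A net $N$ and a marking $M$. \emph{Question:} Is $M$ (resp.\ some $M'\ge M$) in $\Reach(N)$?
\end{problem}

\begin{problem}[Deadlock, boundedness]
\emph{Given:} A net $N$. \emph{Question:} Does some reachable marking enable no transition (resp.\ is $\Reach(N)$ finite)?
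\end{problem}

\begin{problem}[Inclusion, equality]
\emph{Given:} Nets $N,N'$ with the same places. \emph{Question:} Is $\Reach(N)$ included in (resp.\ equal to) $\Reach(N')$?
\end{problem}

The next lemma is Keller's argument~\cite{Kel75}. We need it in a form that also applies to a net that is not persistent, up to its first conflict.

\begin{lem}\label{lem:keller}
Let $x\in F$. If no $M_y$ with $y\in F$ and $|y|<|x|$ is conflicting, then $x$ is tame. In particular, persistent nets are weakly persistent.
\end{lem}

\begin{proof}
Let $y\le z\le x$ be in $F$. We use induction on $|y|$, the case $y=0$ being clear. Write $y=y'+e_t$, with $y'\in F$ and $t$ enabled at $M_{y'}$. By induction, a sequence with Parikh vector $z-y'$ is fireable at $M_{y'}$. It contains $t$, so it has the form $u_1\cdots u_k\,t\,\gamma$ with all $u_i\ne t$.

The markings at which $u_1,\dots,u_k$ are fired are not conflicting. By induction on $i$, the marking at which $u_i$ is fired also enables $t$, and both $tu_i$ and $u_it$ are fireable there. Hence $t\,u_1\cdots u_k\,\gamma$ is fireable at $M_{y'}$, and $z-y$ is fireable at $M_y$.
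\end{proof}

\subsection*{Two classical bounds}
It is essential that the first bound does not depend on the starting marking.

\begin{lem}[Rackoff~\cite{Rac78}]\label{lem:rackoff}
Consider a net with at most $n$ places and weights at most $W$, and let $g\ge W$. If a marking of norm $\|\cdot\|$ at most $g$ can be covered from a marking $M$, then it can be covered from $M$ in at most $g^{(n+2)!}$ steps.
\end{lem}

\begin{proof}
Let $\ell_0=0$ and $\ell_i=(W\ell_{i-1}+g)^i+\ell_{i-1}$. We show that $\ell_i$ steps suffice for $i$ places. Take a covering run without repeated markings. As long as all places are below $W\ell_{i-1}+g$, it makes at most $(W\ell_{i-1}+g)^i$ steps. Once a place reaches this value, ignore that place and finish in $\ell_{i-1}$ steps by induction. The ignored place does not block these steps and keeps at least $g$ tokens.

The numbers $\lambda_i=g(\ell_i+1)$ satisfy $\lambda_0=g$ and $\lambda_i\le\lambda_{i-1}^{\,i+2}$, which gives the bound.
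\end{proof}

The Steinitz lemma, with the constant of~\cite{GS80}, says that vectors of $\mathbb{R}^k$ with norm at most $A$ and sum zero can be ordered so that all partial sums have norm at most $kA$. It has the following consequence, familiar from integer programming~\cite{EHK18}.

\begin{lem}\label{lem:group}
Let $k\le n$. A finite family of vectors $v\in\Int^k$ with $\|v\|\le A$ and with sum zero can be partitioned into groups that each have sum zero and at most $(2nA+1)^n$ members.
\end{lem}

\begin{proof}
Order the family by the Steinitz lemma. If it has more than $(2nA+1)^n$ members, two non-empty partial sums coincide. This splits the family into two non-empty parts of sum zero, and we conclude by induction.
\end{proof}

\section{Construction of an Equivalent Flat Run}\label{sec:flat}

In this section $N$ is an arbitrary net and $x\in F$ is tame. We construct a firing sequence with Parikh vector $x$ that has the shape seen in Example~\ref{ex:doubling}. Put
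\[
E=2\,(n+2)!,\qquad g_k=W^{E^{\,n+1-k}}\quad(0\le k\le n+1),\qquad B=g_0^{\,3}.
\]
Thus $g_{n+1}=W$ and $g_k=g_{k+1}^E$. The number $B$ does not depend on $x$, and $\log B=2^{O(n^2\log n)}\log W$.

\paragraph{The budget net.}
Let $N_x$ be $N$ with one more place for each $t\in T$. This place initially holds $x(t)$ tokens, and each firing of $t$ removes one. So $N_x$ has at most $n$ places. Its firing sequences are those of $N$ with Parikh vector at most $x$. For $y\in F$ with $y\le x$, the corresponding marking of $N_x$ is $\widehat M_y=(M_y,\,x-y)$.

We first divide the places of $N_x$ into those that are large now and those that will never be large.

\begin{lem}\label{lem:split}
There are a set $J$ of places of $N_x$, of size $k$ say, and a vector $y_1\in F$ with $y_1\le x$ and $|y_1|\le g_0$, such that:
\begin{enumerate}
\item $\widehat M_{y_1}$ has at least $g_k$ tokens in every place of $J$;
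\item every marking reachable from $\widehat M_{y_1}$ in $N_x$ has fewer than $g_{k+1}$ tokens in every place outside $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $J=\emptyset$ and $y_1=0$, for which (1) holds. Suppose that (1) holds and that (2) fails for a place $q\notin J$. By Lemma~\ref{lem:rackoff}, some sequence of $N_x$ of length at most $g_{k+1}^{(n+2)!}$ leads from $\widehat M_{y_1}$ to a marking with at least $g_{k+1}$ tokens in $q$. Every place of $J$ keeps at least
\[
g_k-W\,g_{k+1}^{(n+2)!}\ \ge\ g_{k+1}
\]
tokens. Add the Parikh vector of this sequence to $y_1$ and add $q$ to $J$. Then (1) holds again. The process stops after at most $n$ rounds, with $|y_1|\le n\,g_1^{(n+2)!}\le g_0$.
\end{proof}

Fix such $J$, $k$ and $y_1$, and put
\[
g=g_{k+1},\qquad G=g^n,\qquad H=(2nWG+1)^n.
\]
Since $2\le W\le g$ and $n\le G$, we have $3\le H\le g^{n(2n+3)}$. Therefore
\begin{equation}\label{eq:room}
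2WHG\ \le\ g^{2(n+1)^2}\ \le\ g^E=g_k\ \le\ g_0 .
\end{equation}

\paragraph{The control graph.}
The places of $J$ will be treated as counters. The others form a finite control, which loosely resembles the order machine of~\cite{FP20}. The \emph{control state} of a marking of $N_x$ is its restriction to the places outside $J$. The \emph{control graph} $\mathcal G$ is the reachability graph of the net obtained from $N_x$ by deleting the places of $J$, starting from the control state of $\widehat M_{y_1}$. Its edges are labeled by transitions.

Consider a marking of $N_x$ whose control state is in $\mathcal G$. Every sequence fireable at this marking labels a path of $\mathcal G$ from that state. Conversely, the label of a path of length $\ell$ from that state is fireable if every place of $J$ holds at least $W\ell$ tokens.

\begin{lem}
The graph $\mathcal G$ has at most $G$ states.
\end{lem}

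\begin{proof}
It suffices to show that all entries of all states are below $g$. Otherwise, take a shortest path from the initial state to a state with an entry at least $g$. The earlier states of this path are distinct and have entries below $g$, so its length is at most $G$. As $g_k\ge WG$, its label is fireable at $\widehat M_{y_1}$. This contradicts Lemma~\ref{lem:split}(2).
\end{proof}

Choose a path of length less than $G$ from the initial state to a state $c$ in a bottom strongly connected component $\mathcal C$ of $\mathcal G$. Firing its label leads to a marking $\widehat M_y$ with control state $c$, where
\[
y\in F,\qquad y\le x,\qquad |y|\le g_0+G .
\]
By~\eqref{eq:room}, each place of $J$ still holds at least $g_k-WG\ge WHG$ tokens. Hence:
\begin{equation}\label{eq:lift}
\text{the label of every path from $c$ of length at most $HG$ is fireable at $\widehat M_y$.}
\end{equation}

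\paragraph{Infinitely iterable loops.}
Tameness lets us move every short cycle of $\mathcal C$ to the state $c$. Cycles of finite persistent transition systems are moved in a similar way in~\cite{BD09}.

\begin{lem}\label{lem:cycles}
If $\theta$ labels a cycle of $\mathcal C$ of length at most $G$, then some permutation of $\theta$ labels a cycle on $c$.
\end{lem}

\begin{proof}
Let $\alpha$ label a path from $c$ to the first state of the cycle, and let $\beta$ label a path back to $c$, both of length less than $G$. By~\eqref{eq:lift}, $\alpha\beta$ and $\alpha\theta\beta$ are fireable at $\widehat M_y$. So the vectors $z=y+\Psi(\alpha\beta)$ and $z+\Psi(\theta)$ are in $F$ and are at most $x$.

Since $x$ is tame, a permutation $\theta'$ of $\theta$ is fireable at $M_z$. It respects the budget, so it is fireable at $\widehat M_z$. The control state of $\widehat M_z$ is $c$, so $\theta'$ labels a path from $c$. Like $\theta$, it has effect zero outside $J$, so this path ends in $c$.
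\end{proof}

\begin{thm}[Flattening]\label{thm:flat}
Every tame $x\in F$ is the Parikh vector of a firing sequence $\sigma\,\tau_1\cdots\tau_r\,\rho$ such that $\sigma$, $\rho$ and each $\tau_j$ have length at most $B$, and each $\tau_j$ is a loop that is fireable right after $\sigma$.
\end{thm}

\begin{proof}
Let $\sigma$ be a firing sequence with Parikh vector $y$. Its length is at most $g_0+G\le B$.

Since $x$ is tame, $x-y$ is fireable at $M_y$, and hence at $\widehat M_y$. So it is the Parikh vector of a path from $c$, and this path stays in $\mathcal C$. Removing simple cycles from the path one at a time gives
\[
x-y=\Psi(\eta)+\Psi(\theta_1)+\dots+\Psi(\theta_s),
\]
where $|\eta|<G$ and each $\theta_i$ labels a cycle of $\mathcal C$ of length at most $G$. By Lemma~\ref{lem:cycles}, we may assume that each $\theta_i$ labels a cycle on $c$.

Put $D=M_y+\Delta(\eta)\in\Int^P$. By~\eqref{eq:room}, $|D|\le nW(1+g_0+2G)\le g_0^2$. Moreover,
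\[
D+\Delta(\theta_1)+\dots+\Delta(\theta_s)-M_x=0 .
\]
Write $D$ as a sum of $|D|$ signed unit vectors, which we call \emph{exceptional}. Write $-M_x$ as a sum of negated unit vectors. Together with the vectors $\Delta(\theta_i)$, they form a family of sum zero whose members have norm at most $WG$. Lemma~\ref{lem:group} partitions it into groups of sum zero with at most $H$ members each. Call a group exceptional if it has an exceptional member. There are at most $|D|$ such groups.

For each of the other groups, concatenate the sequences $\theta_i$ that it contains. Let $\tau_1,\dots,\tau_r$ be the results. The remaining members of such a group are non-positive, so $\Delta(\tau_j)\ge0$. Each $\tau_j$ labels a path from $c$ of length at most $HG\le B$, so it is fireable at $M_y$ by~\eqref{eq:lift}. Since the effects are non-negative, $\sigma\tau_1\cdots\tau_r$ is a firing sequence of $N$.

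Let $z$ be its Parikh vector. Then $x-z$ is the sum of $\Psi(\eta)$ and of the vectors $\Psi(\theta_i)$ from the exceptional groups. Thus $z\le x$ and
\[
|x-z|\ \le\ G+|D|\,HG\ \le\ g_0^3=B .
\]
Since $x$ is tame, some $\rho$ with $\Psi(\rho)=x-z$ is fireable at $M_z$.
\end{proof}

\paragraph{Linear sets.}
We now let the numbers of iterations of the loops vary. Put $B_1=B^{2n+5}$.

\begin{cor}\label{cor:linear}
Let $x\in F$ be tame and let $\Theta\ge1$. There are $b\in\Nat^T$ and a finite $\Pi\subseteq\Nat^T$ such that:
\begin{enumerate}
\item $x\in b+\Pi^\oplus\subseteq F$;
\item $M_z$ agrees with $M_x$ up to $\Theta$ for every $z\in b+\Pi^\oplus$;
\item $|b|\le\Theta B_1$, and every $\pi\in\Pi$ satisfies $|\pi|\le B$ and $\Delta(\pi)\ge0$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\sigma\tau_1\cdots\tau_r\rho$ from Theorem~\ref{thm:flat}. Let $V$ be the set of the vectors $\Psi(\tau_j)$, so that $|V|\le(B+1)^n$. For $\pi\in V$, let $m_\pi$ be the number of $j$ with $\Psi(\tau_j)=\pi$. Put $\Theta'=\Theta+WB$ and
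\[
\Pi=\{\pi\in V\mid m_\pi\ge\Theta'\},\qquad
b=\Psi(\sigma)+\sum_{\pi\in V}\min(m_\pi,\Theta')\,\pi+\Psi(\rho).
\]
Then $x\in b+\Pi^\oplus$. Also $|b|\le2B+(B+1)^n\Theta'B\le\Theta B_1$, which gives (3).

Every $z\in b+\Pi^\oplus$ has the form $\Psi(\sigma)+\sum_{\pi\in V}m'_\pi\pi+\Psi(\rho)$, where $m'$ agrees with $m$ up to $\Theta'$. After $\sigma$, fire $m'_\pi$ copies of a loop $\tau_j$ with Parikh vector $\pi$, for each $\pi\in V$. The marking reached agrees up to $\Theta'$ with the one reached by $\sigma\tau_1\cdots\tau_r$. Indeed, for a place $p$, either $m_\pi=m'_\pi$ for all $\pi$ with $\Delta(\pi)(p)>0$, or one such $\pi$ is used at least $\Theta'$ times in both runs.

Hence $\rho$ is fireable at this marking, which proves (1). As $\rho$ changes each place by at most $WB$, we also get (2).
\end{proof}

\begin{cor}
For a weakly persistent net, $F$ and $\Reach(N)$ are finite unions of linear sets whose bases and periods have norm at most $W(1+B_1)$. If the net is bounded, then no reachable marking has more than $W(1+B_1)$ tokens in a place.
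\end{cor}

\begin{proof}
Apply Corollary~\ref{cor:linear} with $\Theta=1$ to every $x\in F$. Only finitely many pairs $(b,\Pi)$ can occur. In a bounded net every period has effect zero, so $M_x=M_b$.
\end{proof}

\section{Complexity of Reachability Properties for Persistent Nets}\label{sec:upper}

We call a quantity \emph{small} if it is at most $B^{f(n)}$, for a polynomial $f$ that does not depend on the input. Small numbers have exponentially many bits. A firing sequence of small length can therefore be guessed in exponential space, one step at a time, storing only its Parikh vector. By Savitch's theorem, this search can be made deterministic in exponential space.

\begin{prop}\label{prop:reach}
Reachability and deadlock are in \EXPSPACE{} for weakly persistent nets. More precisely, every reachable marking $M$ is reached in at most $(\|M\|+1)B_1$ steps.
\end{prop}

\begin{proof}
Let $M=M_x$. Apply Corollary~\ref{cor:linear} with $\Theta=\|M\|+1$. Then $b\in F$, $M_b=M$ and $|b|\le\Theta B_1$. For deadlock take $\Theta=W$ instead, since markings that agree up to $W$ enable the same transitions.
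\end{proof}

The next two results concern arbitrary nets. They use the fact that the flattening theorem asks only for one tame vector.

\begin{prop}\label{prop:pers}
Persistence is in \EXPSPACE.
\end{prop}

\begin{proof}
Suppose that $N$ is not persistent. Choose $x\in F$ with $M_x$ conflicting and $|x|$ minimal. By Lemma~\ref{lem:keller}, $x$ is tame. Corollary~\ref{cor:linear} gives $b\in F$ with $|b|\le2WB_1$ such that $M_b$ agrees with $M_x$ up to $2W$. The same sequences of length at most two are fireable at $M_b$ and at $M_x$, so $M_b$ is conflicting. Hence it suffices to search the firing sequences of small length.
\end{proof}

\begin{prop}\label{prop:weak}
Weak persistence is in \EXPSPACE.
\end{prop}

\begin{proof}
Call $(y,z)\in F^2$ a \emph{bad pair} if $y\le z$, $y\ne z$, and no transition $t$ with $y(t)<z(t)$ is enabled at $M_y$. A vector $x\in F$ is tame if and only if there is no bad pair with $z\le x$. One direction is clear. For the other, we can go from $y$ to $z$ by repeatedly firing an enabled transition that is still missing. So it suffices to show that if a bad pair exists, then there is one with $|z|$ small.

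Take a bad pair $(y,z)$ with $|z|$ minimal. Write $z=z_0+e_u$, with $z_0\in F$ and $u$ enabled at $M_{z_0}$. By minimality, $y$ and $z_0$ are tame. Corollary~\ref{cor:linear} with $\Theta=W$ gives linear sets $b+\Pi^\oplus\ni y$ and $b'+\Pi'^\oplus\ni z_0$. The transition $u$ is enabled after every vector of the second set, so $b'+e_u+\Pi'^\oplus\subseteq F$.

Write $y=b+\sum_i\pi_i$ and $z=b'+e_u+\sum_j\pi'_j$, with $\pi_i\in\Pi$ and $\pi'_j\in\Pi'$. Then
\[
(b'+e_u-b)+\sum_j\pi'_j+\sum_i(-\pi_i)-(z-y)=0 .
\]
Split the first term into at most $2WB_1+1$ signed unit vectors, called exceptional. Split the last term into negated unit vectors, called slack vectors; there is at least one. Apply Lemma~\ref{lem:group} with $A=B$. Keep all groups with an exceptional member, and one group with a slack vector.

The periods in the kept groups define vectors $y'\in b+\Pi^\oplus$ and $z'\in b'+e_u+\Pi'^\oplus$. Both are in $F$ and have small norm. Since the kept groups have sum zero, $z'-y'$ is minus the sum of the kept slack vectors. So $0\le z'-y'\le z-y$ and $z'\ne y'$. Finally, $M_{y'}$ enables the same transitions as $M_y$. Hence $(y',z')$ is a bad pair.
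\end{proof}

For inclusion, the bound on the linear sets is not enough by itself. There may be doubly exponentially many of them, and a common multiple of their periods may be too large. We use in addition that a period is fireable at the very marking to which it is added.

\begin{prop}\label{prop:incl}
Inclusion and equality are in \EXPSPACE{} for weakly persistent nets.
\end{prop}

\begin{proof}
Choose $n$ and $W$ valid for both $N$ and $N'$. Suppose that $\Reach(N)\setminus\Reach(N')$ is not empty, and let $M$ be an element with $|M|$ minimal. We show that $|M|$ is small. This suffices, because we can enumerate the markings of small norm and test each one in both nets using Proposition~\ref{prop:reach}.

Define the small numbers
\[
\Theta=WB,\qquad K=(2nWB+1)^n,\qquad X=2nW(1+\Theta B_1),\qquad L=KX+1 .
\]
Let $M=M_x$. Corollary~\ref{cor:linear}, with this $\Theta$, gives $x=b+\sum_{\pi\in\Pi}m_\pi\pi$. If $m_\pi\le L$ for all $\pi$ with $\Delta(\pi)\ne0$, then $|M|$ is small. So assume that some $\pi\in\Pi$ has $m_\pi>L$ and effect $v=\Delta(\pi)\ne0$. We derive a contradiction.

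Consider the markings
\[
M^*=M_b+Lv\qquad\text{and}\qquad M-iv\quad(1\le i\le K).
\]
They all come from vectors of $b+\Pi^\oplus$. So they are reachable in $N$ and agree with $M$ up to $\Theta$. Their norms are smaller than $|M|$, so they are reachable in $N'$ as well.

Let $x'$ be a vector that reaches $M^*$ in $N'$. Apply Corollary~\ref{cor:linear} to it with parameter $1$. We get $M^*=M'+\sum_jw_j$, where $M'$ is the marking reached by the base and each $w_j\ge0$ is the effect of a period $\pi_j$ with $|\pi_j|\le B$. Both $x'$ and $x'+\pi_j$ are fireable at the initial marking of $N'$. By weak persistence, $\pi_j$ is fireable at $M^*$ in $N'$.

We have $(M'-M_b)+\sum_jw_j+L\cdot(-v)=0$ and $|M'-M_b|\le X$. Split $M'-M_b$ into at most $X$ exceptional signed unit vectors, and apply Lemma~\ref{lem:group} with $A=WB$. The groups with an exceptional member contain at most $KX<L$ copies of $-v$. So some other group contains a copy, and it yields
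\[
iv=\sum_{j\in I}w_j\qquad\text{for some index set $I$ and some $1\le i\le K$.}
\]
The marking $M-iv$ agrees with $M^*$ up to $WB$. So each $\pi_j$ with $j\in I$ is fireable at $M-iv$ in $N'$. As their effects are non-negative, they can be fired one after the other, and this leads to $M$. Hence $M\in\Reach(N')$, a contradiction.
\end{proof}

\section{Construction of a Persistent Counter Simulation}\label{sec:lower}

Put $\kappa_k=2^{2^k}$, so that $\kappa_0=2$ and $\kappa_{k+1}=\kappa_k^2$. We consider deterministic counter machines with increments, conditional decrements (which branch on zero), and commands that accept or reject. They start with all counters at zero. A Turing machine working in space $s$ is simulated by a counter machine with values in $2^{O(s)}$~\cite{FMR68}. Therefore the following problem is \EXPSPACE-hard (see also~\cite{Esp98}).

\begin{problem}[Bounded acceptance]
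\emph{Given:} A number $h$ in unary, and a deterministic counter machine $\mathcal A$ that halts with all counters at zero and whose counters never exceed $\kappa_h$. \emph{Question:} Does $\mathcal A$ accept?
\end{problem}

As in Lipton's proof, a counter bounded by $\kappa_k$ is stored in two places $a,\bar a$ that together hold $\kappa_k$ tokens. Lipton guesses whether $a$ is empty and then checks the guess. We instead empty $a$ and $\bar a$ concurrently, producing one acknowledgement for each token. The program waits for $\kappa_k$ acknowledgements. At that moment both places are certainly empty, and a flag tells whether any token came from $a$.

\paragraph{Places and transitions.}
We describe the net $N_{\mathcal A}$ by a sequential program. There is one \emph{control place} for each program location, and exactly one of them holds a token. Initially this is the only token in the net. A \emph{main} transition moves the control token. The only other transitions are the \emph{helpers} defined below.

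Every other place has a \emph{level} between $0$ and $h$. A level $k<h$ has the three pairs of places $(i_k,\bar i_k)$, $(j_k,\bar j_k)$ and $(s_k,\bar s_k)$. Level $h$ has the pair $(s_h,\bar s_h)$ and a pair $(\gamma,\bar\gamma)$ for each counter $\gamma$ of $\mathcal A$. In addition, each occurrence of an instruction of level $k$ has some \emph{private} places, also of level $k$. We write the name of a place for its number of tokens. A level $k<h$ is \emph{ready} if $i_k=j_k=\kappa_k$ and all its other places are empty.

An \emph{operation} adds or removes one token in each of some given places. It blocks while a token to be removed is missing.

\paragraph{The instruction $\rep_k(\mathit{op})$.}
This instruction is meant to execute $\kappa_k$ times an operation $\mathit{op}$ on places of level $k$. All its occurrences share one procedure $R_k$, whose text contains the symbol $\mathit{body}$. An occurrence has a private place $r$ and the following main transitions:
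\begin{itemize}
\item a \emph{call}, which puts a token in $r$ and jumps to the start of $R_k$;
\item for each occurrence of $\mathit{body}$ in $R_k$, a transition that takes and puts back the token of $r$, performs $\mathit{op}$, and advances;
\item a \emph{return}, at the end of $R_k$, which removes the token of $r$ and jumps to the location following the instruction.
\end{itemize}

\paragraph{The instruction $\mov_k(a,\bar a\to d,\bar d)$.}
Here $a,\bar a,d,\bar d$ are four distinct places of level $k$. An occurrence has private places $\mathit{on},\mathit{no},\mathit{yes},\mathit{ack}$, and two exits called \emph{zero} and \emph{positive}. Its main transitions do the following.
\begin{enumerate}
\item \emph{Open}: put a token in $\mathit{on}$ and a token in $\mathit{no}$.
\item Execute $\rep_k(\text{remove a token from }\mathit{ack})$.
\item \emph{Close}: either remove the tokens of $\mathit{on}$ and $\mathit{no}$ and take the exit zero, or remove the tokens of $\mathit{on}$ and $\mathit{yes}$ and take the exit positive.
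\end{enumerate}
It has three helpers:
\begin{align*}
\mathit{no}+a&\ \longrightarrow\ \mathit{yes}+d+\mathit{ack},\\
\mathit{yes}+a&\ \longrightarrow\ \mathit{yes}+d+\mathit{ack},\\
\mathit{on}+\bar a&\ \longrightarrow\ \mathit{on}+\bar d+\mathit{ack}.
\end{align*}
The occurrence is \emph{open} between steps 1 and 3. During that time $\mathit{on}=1$ and $\mathit{no}+\mathit{yes}=1$. At all other times these places are empty and its helpers are disabled.

\paragraph{The procedures.}
The macro $\rel_k(a)$ first executes $\mov_k(a,\bar a\to s_k,\bar s_k)$. On the exit positive, it executes $\mov_k(s_k,\bar s_k\to a,\bar a)$ and reports positive. On the exit zero, it executes $\mov_k(s_k,\bar s_k\to\bar a,a)$ and reports zero. The exit of the second move is ignored. The macro $\mathsf{test}(\gamma)$ is like $\rel_h(\gamma)$, except that the second move is $\mov_h(s_h,\bar s_h\to\gamma,\bar\gamma)$ in both cases.

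The procedure $R_0$ is ``$\mathit{body}$; $\mathit{body}$''. For $k<h$, the procedure $R_{k+1}$ is:
\begin{quote}
\begin{tabular}{@{}ll}
$\ell$: & $\mathit{body}$;\\
& move a token from $j_k$ to $\bar j_k$;\quad if $\rel_k(j_k)$ reports positive, go to $\ell$;\\
& move a token from $i_k$ to $\bar i_k$;\quad if $\rel_k(i_k)$ reports positive, go to $\ell$.
\end{tabular}
\end{quote}

\paragraph{The main program.}
\begin{enumerate}
\item For $k=0,\dots,h-1$, execute $\rep_k(\text{add a token to $i_k$ and to $j_k$})$. Then execute $\rep_h(\text{add a token to every }\bar\gamma)$.
\item Simulate $\mathcal A$. An increment moves a token from $\bar\gamma$ to $\gamma$. A conditional decrement branches on $\mathsf{test}(\gamma)$, and in the positive branch moves a token from $\gamma$ to $\bar\gamma$.
\item If $\mathcal A$ rejects, stop at a location $\mathit{rej}$.
\item If $\mathcal A$ accepts, execute $\rep_h(\text{remove a token from every }\bar\gamma)$. Then, for $k=h-1,\dots,0$, execute $\rep_k(\text{remove a token from $i_k$ and from $j_k$})$. Stop at a location $\mathit{acc}$.
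\end{enumerate}
The loops over $k$ are unrolled. The net $N_{\mathcal A}$ has weights in $\{0,1\}$ and is computable in polynomial time.

Three facts follow directly from the construction.
\begin{itemize}
\item[(S1)] $R_{k+1}$ calls only $R_k$. So at any time at most one call of each $R_k$ is active, and at most one move of each level is open.
\item[(S2)] Apart from its own call, body and return transitions, a call of $R_k$ executes only main transitions on control places and on places of levels below $k$. A helper of level $k$ touches only places of level $k$.
\item[(S3)] Only finitely many helpers fire between two main transitions. Indeed, each of them removes a token from the place $a$ or $\bar a$ of an open move, and no helper of an open move refills that place.
\end{itemize}
A run is \emph{maximal} if it is infinite or ends in a marking that enables nothing. By (S3), the program advances along a maximal run until the run ends.

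\begin{lem}\label{lem:spec}
The following hold in every maximal run, for every $k\le h$.
\begin{enumerate}
\item Suppose that $\rep_k(\mathit{op})$ starts while the levels below $k$ are ready. Then it executes $\mathit{op}$ exactly $\kappa_k$ times and returns with these levels ready, unless the run ends because one of these executions is blocked.
\item Suppose that $\mov_k(a,\bar a\to d,\bar d)$ starts while the levels below $k$ are ready, $a+\bar a=\kappa_k$, and its private places are empty. Then it reaches its closing location, and there $a=\bar a=0$. It ends with the former contents of $a$ and $\bar a$ added to $d$ and $\bar d$, with its private places empty, and with the lower levels ready. It takes the exit positive if and only if $a$ was not empty at the start.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (1) is clear for $k=0$.

Assume (1) for $k$, and consider a move as in (2). Let $e$ count the executions of its operation so far. By (S1) and (S2), while the move is open, only its helpers and this operation change $a,\bar a,d,\bar d$ and $\mathit{ack}$. Hence
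\[
a+\bar a+\mathit{ack}+e=\kappa_k .
\]
If the operation is blocked while $e<\kappa_k$, then $\mathit{ack}=0$ and $a+\bar a>0$. In that case a helper is enabled, so the run does not end there. By (1), the call returns with $e=\kappa_k$. This forces $a=\bar a=\mathit{ack}=0$. The token of $\mathit{no}$ has passed to $\mathit{yes}$ exactly when some token has left $a$. This proves (2) for $k$.

Now assume (2) for some $k<h$. Let $a+\bar a=\kappa_k$, let $s_k$ and $\bar s_k$ be empty, and let the lower levels be ready. If $a>0$, then $\rel_k(a)$ restores the pair $(a,\bar a)$ and reports positive. If $a=0$, it sets the pair to $(\kappa_k,0)$ and reports zero. In both cases it leaves $s_k$ and $\bar s_k$ empty. So $R_{k+1}$ consists of two nested loops of $\kappa_k$ rounds each, and it leaves level $k$ ready. This proves (1) for $k+1$.
\end{proof}

\begin{prop}\label{prop:sim}
The net $N_{\mathcal A}$ is persistent and bounded, and all its runs are finite. If $\mathcal A$ rejects, every maximal run ends with the control token in $\mathit{rej}$. If $\mathcal A$ accepts, every maximal run ends in the marking $e_{\mathit{acc}}$.
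\end{prop}

\begin{proof}
Follow the main program along a maximal run, using Lemma~\ref{lem:spec}. Step 1 makes the levels ready in increasing order and sets every $\bar\gamma$ to $\kappa_h$. In step 2 we have $\gamma+\bar\gamma=\kappa_h$ between commands, and $\mathsf{test}(\gamma)$ reports correctly and restores the pair. No increment blocks, because the counters of $\mathcal A$ never exceed $\kappa_h$. Step 4 empties the levels in decreasing order, so the levels that it needs are still ready.

Thus every move starts under the hypotheses of Lemma~\ref{lem:spec}(2), and the run is finite and ends as stated. By K\"onig's lemma, the net is bounded.

For persistence, we show that two distinct transitions enabled at a reachable marking have no input place in common. Every reachable marking lies on a maximal run, so Lemma~\ref{lem:spec} applies.

\emph{Two main transitions} are never enabled together. At a body or return location, the transition is selected by the one marked place $r$ of that level. At a closing location, it is selected by the one token in $\mathit{no}$ or $\mathit{yes}$. Every other location has at most one outgoing transition.

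\emph{Two helpers} of different levels have no common place. Two enabled helpers of the same level belong to the same move, by (S1). The first two helpers of a move are never enabled together, and the third shares no input place with them.

Finally, consider \emph{a helper and a main transition}. The move that owns the helper is open, so control is in step 2 or step 3 of that move. The input places of the helper are among $a,\bar a,\mathit{on},\mathit{no},\mathit{yes}$. By (S2), no main transition of step 2 touches them. In step 3 we have $a=\bar a=0$, so the helper is not enabled.
\end{proof}

Together with Section~\ref{sec:upper}, this gives the main result.

\begin{thm}\label{thm:main}
Persistence and weak persistence of Petri nets are \EXPSPACE-complete. For persistent nets, and for weakly persistent nets, reachability, coverability, deadlock, boundedness, inclusion and equality are \EXPSPACE-complete. The upper bounds hold for numbers written in binary, and the lower bounds hold for weights in $\{0,1\}$.
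\end{thm}

\begin{proof}
Coverability and boundedness are in \EXPSPACE{} for all nets~\cite{Rac78}. The other upper bounds are Propositions~\ref{prop:reach}--\ref{prop:incl}, together with Lemma~\ref{lem:keller}.

For the lower bounds we reduce from bounded acceptance, using Proposition~\ref{prop:sim} and the closure of \EXPSPACE{} under complement. The marking $e_{\mathit{acc}}$ is reachable in $N_{\mathcal A}$ if and only if it is coverable, if and only if $\mathcal A$ accepts. It is the only reachable marking with a token in $\mathit{acc}$, and it enables no transition. The remaining problems need small changes to the net.
\begin{itemize}
\item Add a transition $\mathit{acc}\to\mathit{acc}+p$, where $p$ is a new place. The net stays persistent. If $\mathcal A$ accepts, it is unbounded and has no deadlock. Otherwise it is bounded and has a deadlock.
\item Let $N'$ be $N_{\mathcal A}$ without the transition that enters $\mathit{acc}$. It is persistent. The two reachability sets are equal if $\mathcal A$ rejects. Otherwise $e_{\mathit{acc}}\in\Reach(N_{\mathcal A})\setminus\Reach(N')$.
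\item Add a transition $t$ that removes the token of $\mathit{acc}$, and a transition $u:\mathit{acc}\to\mathit{acc}$. If $\mathcal A$ rejects, they are never enabled and the net is persistent. If $\mathcal A$ accepts, both $t$ and $ut$ are fireable at $e_{\mathit{acc}}$, but $tu$ is not. The net is then not weakly persistent, and hence not persistent.\qedhere
\end{itemize}
\end{proof}

\section{Conclusion and Perspectives}

Persistence and the main reachability problems for persistent nets are \EXPSPACE-complete. Persistence is compatible with Lipton's doubly exponential counters. It excludes the much longer computations behind the Ackermann lower bound for general nets, because every run can be permuted into a flat one with loops of doubly exponential length.

We leave three questions open. First, our bounds on lengths have the form $W^{2^{O(n^2\log n)}}$, while Section~\ref{sec:lower} forces only $2^{2^{\Omega(n)}}$, and the right exponent remains to be found. Second, our hard instances contain transitions that take and put back the same token, and we have not tried to remove them. Third, FIFO machines whose channels receive words from bounded languages reduce to counter systems~\cite{BFS22}. It would be interesting to know whether persistence also gives an elementary bound for them.

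\end{document}
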